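\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Stable geodesic nets]{Quarter pinching and stable geodesic nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
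We show that for every $\delta<1/4$ some closed simply connected $\delta$-pinched manifold contains a strictly stable geodesic net. Hence the constant $1/4$ in the Lawson--Simons conjecture cannot be lowered for one-dimensional cycles. We also construct a more than $1/5$-pinched three-sphere with a strictly stable closed geodesic. In the opposite direction, we prove the one-dimensional case of the conjecture for manifolds of dimension at least seven with strictly $1/4$-pinched curvature operator.
\end{abstract}

\maketitle

\section{Introduction}

A theorem of Lawson and Simons states that the round sphere carries no stable current of intermediate dimension \cite{LS}. They conjectured the same for every closed simply connected manifold whose sectional curvature satisfies $1/4<K\le 1$. The conjecture is also commonly posed for varifolds (see \cite{Howard} and \cite{Cheng2}). For even-dimensional cycles the constant $1/4$ cannot be lowered, since $\CP^N$ is $1/4$-pinched and its complex submanifolds minimize volume. This reason is not available for one-dimensional cycles, which are all unstable in $\CP^N$. In this article, we show that the constant cannot be lowered for them either.

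Let $(M,g)$ be a closed Riemannian manifold. We call it \textit{$\delta$-pinched} if $\delta\le K\le 1$ after a rescaling. A \textit{geodesic net} is a finite connected graph $\Gamma$ embedded in $M$ whose edges are geodesics, and such that the outgoing unit tangent vectors sum to zero at each vertex. These are the critical points of length among embeddings of a graph, and simple closed geodesics are the first examples. Let $T$ be the unit tangent vector of an edge. For a continuous, piecewise smooth vector field $X$ along $\Gamma$, the second variation of length is
\begin{equation}\label{Eq:Qnet}
Q_\Gamma(X):=\int_\Gamma\Big\{|\nabla_TX^\perp|^2-R(X,T,T,X)\Big\}\,dt,
\end{equation}
where $X^\perp$ is the component of $X$ normal to $T$. We say that $\Gamma$ is \textit{stable} if $Q_\Gamma\ge0$, and \textit{strictly stable} if $Q_\Gamma(X)>0$ whenever $X^\perp\not\equiv0$.

The question we consider is how strongly pinched a simply connected manifold containing a stable geodesic net can be. For $N\ge2$, let
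\[
\delta_N:=\Big(\frac1\pi\arccos\frac1{2N-1}\Big)^2.
\]
These numbers increase to $1/4$ as $N\to\infty$.

\begin{theorem}\label{Thm:main}
For any $N\ge2$ and any $0<\delta<\delta_N$, there exists a smooth $\delta$-pinched metric on $\CP^N$ which has a strictly stable geodesic net. The metric can be taken arbitrarily $C^1$-close to the Fubini--Study metric. The net can be chosen to be a union of closed geodesics, and thus an integral cycle. It can also be chosen to contain no closed geodesic.
\end{theorem}

Each single closed geodesic in these manifolds is unstable by Synge's theorem, so the stability comes from the junctions. Together with Berger's rigidity theorem, Theorem \ref{Thm:main} answers the question completely for manifolds other than spheres.

\begin{corollary}\label{Cor:threshold}
Let $0<\delta\le1$. There exists a closed simply connected $\delta$-pinched manifold which is not homeomorphic to a sphere and contains a stable geodesic net if and only if $\delta<1/4$.
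\end{corollary}

A stable closed geodesic in a positively curved three-sphere was found by Ziller \cite{Ziller}. Among Berger spheres, the Hopf fibres are stable for pinching constants up to $1/5$ (see Torralbo and Urbano \cite{TU}, and Section \ref{Sec:example}). Cheng constructed stable closed geodesics, figure eights and bouquets in convex hypersurfaces by controlling parallel transport along them \cite{Cheng1}, \cite{Cheng2}. His hypersurfaces are smoothings of doubled polytopes and come with no pinching estimate. To our knowledge, $1/5$ was the best pinching in any simply connected example.

On the side of nonexistence, Howard proved the conjecture with a pinching constant depending on the dimension \cite{Howard}. For smooth submanifolds there are further pinching theorems by Okayasu \cite{Okayasu} and by Shen and Xu \cite{SX}, with constants well above $1/4$. Minimal two-spheres are covered by the theorem of Micallef and Moore \cite{MM}, and conformally round spheres were studied by Franz and Trinca \cite{FT}. For hypersurfaces of Euclidean space, see \cite{HoW}, \cite{SX} and \cite{HuW}. In particular, Hu and Wei showed that a closed hypersurface with $1/5<K\le1$ has no closed stable minimal submanifold, and they suggested a corresponding modification of the conjecture \cite{HuW}. Although the Berger spheres point to the same constant, the conjecture with $1/5$ in place of $1/4$ is false even for spheres and for closed geodesics.

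\begin{theorem}\label{Thm:S3}
For some $\delta>1/5$, there exists a smooth $\delta$-pinched metric on $S^3$ which has a strictly stable simple closed geodesic.
\end{theorem}

Our approach to Theorem \ref{Thm:main} is to treat the two terms of \eqref{Eq:Qnet} separately. The first term depends only on the $1$-jet of the metric along $\Gamma$, and it defines an eigenvalue $\lambda(\Gamma)$. The second term depends on the $2$-jet. It can be brought down to the lower curvature bound, keeping the $1$-jet fixed and losing almost no pinching (Theorem \ref{Thm:deform}). This step is an instance of the local flexibility of Gromov and of B\"ar and Hanke \cite{BH}, whose logarithmic cutoff we use. We then exhibit a net in the Fubini--Study metric with $\lambda(\Gamma)\ge\delta_N$ (Theorem \ref{Thm:eigen}).

Let us describe the case $N=4$. Take the five coordinate points of $\CP^4$. Any two of them are the poles of a projective line, and we join them by three equally spaced meridians. This gives a net with five vertices and thirty edges. For a vector normal to one of the lines, its parallel transports along the three meridians sum to zero, and this cancellation makes $\lambda(\Gamma)$ large. Since $\delta_4=0.206\ldots$, this net already goes beyond $1/5$.

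Our last result reaches the conjectured constant from the other side, with no symmetry or embedding assumption. It requires pinching of the curvature operator $\Rc:\Lambda^2TM\to\Lambda^2TM$, which we normalize to be the identity on the unit sphere.

\begin{theorem}\label{Thm:operator}
Let $M$ be a closed simply connected Riemannian manifold of dimension $n$.
\begin{itemize}
\item[(i)] If $n\ge7$ and the eigenvalues of $\Rc$ lie in $(1/4,1]$, then $M$ has no stable $1$-varifold. In particular, it has no stable geodesic net.
\item[(ii)] For every $\delta\in(1/4,1]$ there exists $c(\delta)>0$, independent of $n$ and $M$, such that if the eigenvalues of $\Rc$ lie in $[\delta,1]$, then $M$ has no stable $k$-varifold for $1\le k\le c(\delta)n$.
\end{itemize}
\end{theorem}

We point out that we do not settle the Lawson--Simons conjecture itself. Even for geodesic nets, our results do not decide the case of a sphere on which only $1/4<K\le1$ is assumed (see Remark \ref{Rem:sectional}).

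The paper is organized as follows. In Section \ref{Sec:eigenvalue}, we recall stable varifolds, introduce $\lambda(\Gamma)$, state Theorems \ref{Thm:deform} and \ref{Thm:eigen}, and deduce Theorem \ref{Thm:main} and Corollary \ref{Cor:threshold}. We prove Theorem \ref{Thm:deform} in Section \ref{Sec:deform} and Theorem \ref{Thm:eigen} in Section \ref{Sec:estimate}. Section \ref{Sec:operator} contains the proof of Theorem \ref{Thm:operator}, and Section \ref{Sec:example} the construction for Theorem \ref{Thm:S3}. The appendices record the variation formulas and the curvature of a circle bundle.

\section{The first eigenvalue of a geodesic net}\label{Sec:eigenvalue}

\subsection{Stable varifolds}

We write $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $R(X,Y,Z,W)=\la R(X,Y)Z,W\ra$. For $1\le k<n$, a \textit{$k$-varifold} $V$ in $M^n$ is a nonzero finite Borel measure on the bundle of $k$-planes $P\subset TM$. A closed submanifold, a rectifiable current or a geodesic net defines a varifold through its tangent planes and its mass measure.

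For a $k$-plane $P$, let $e_1,\dots,e_k$ be an orthonormal basis of $P$, and let $e_\alpha$, $k<\alpha\le n$, be one of $P^\perp$. For a smooth vector field $X$ on $M$, we set $\dv_PX:=\sum_i\la\nabla_{e_i}X,e_i\ra$ and
\begin{equation}\label{Eq:q}
\begin{split}
q_P(X):={}&(\dv_PX)^2+\sum_{i,\alpha}\la\nabla_{e_i}X,e_\alpha\ra^2\\
&-\sum_{i,j}\la\nabla_{e_i}X,e_j\ra\la\nabla_{e_j}X,e_i\ra-\sum_iR(X,e_i,e_i,X).
\end{split}
\end{equation}
A varifold $V$ is \textit{stationary} if $\int\dv_PX\,dV=0$ for all $X$. In that case, the second derivative of its mass along the flow of $X$ is
\[
Q_V(X):=\int q_P(X)\,dV
\]
(Appendix \ref{App:variation}). We call $V$ \textit{stable} if it is stationary and $Q_V(X)\ge0$ for all $X$. The varifold of a geodesic net $\Gamma$ is stationary and satisfies $Q_V(X)=Q_\Gamma(X|_\Gamma)$. Thus a stable net is a stable $1$-varifold.

The following fact is known; see \cite{LS}, \cite{Ohnita} and \cite{HoW}, and see \cite{Kajigaya} for weighted graphs. We include a short proof.

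\begin{proposition}\label{Prop:cross}
The complex and quaternionic projective spaces and the Cayley plane, with their symmetric metrics, have no stable $1$-varifold.
\end{proposition}

\begin{proof}
Normalize the maximum of $K$ to be $1$, and let $d=2,4,8$ in the three cases. The first nonzero eigenvalue of the Laplacian is $\lambda_1=(n+d)/2$, and the Einstein constant is $\rho=(n+3d-4)/4$. Hence $\lambda_1\le2\rho$. Let $f$ be a first eigenfunction such that $|\nabla f|^2$ has mean value $1$. The mean of $q_P(\nabla f)$ over the lines $P\subset T_xM$ is
\[
\frac{|\Hess f|^2}{n}-\frac{(\Delta f)^2+2|\Hess f|^2}{n(n+2)}-\frac{\rho|\nabla f|^2}{n}.
\]
The mean of $(\Delta f)^2$ over $M$ is $\lambda_1$, and that of $|\Hess f|^2$ is $\lambda_1-\rho$ by the Bochner formula. So the mean of $q_P(\nabla f)$ over all tangent lines is
\[
\frac{(n-1)\lambda_1-2(n+1)\rho}{n(n+2)}<0.
\]
The isometry group is transitive on tangent lines. Therefore, for any stationary $1$-varifold $V$, the average of $Q_V(\nabla(f\circ\psi))$ over all isometries $\psi$ is negative.
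\end{proof}

\subsection{The first eigenvalue and the pinching constant}

For a geodesic net $\Gamma$ in $(M,g)$, we define
\[
\lambda(\Gamma):=\inf_X\frac{\int_\Gamma|\nabla_TX^\perp|^2\,dt}{\int_\Gamma|X^\perp|^2\,dt},
\]
where $X$ runs over the continuous, piecewise smooth fields along $\Gamma$ with $X^\perp\not\equiv0$. If another metric has the same $1$-jet as $g$ at each point of $\Gamma$, then $\Gamma$ is a geodesic net for that metric too, with the same $\lambda(\Gamma)$. We will prove the following in Section \ref{Sec:deform}.

\begin{theorem}\label{Thm:deform}
Let $\Gamma$ be a geodesic net in a closed manifold $(M,g)$. Suppose that $\kappa\le K_g\le1$ and $0<\kappa<\lambda(\Gamma)$. Then, for any $\varepsilon>0$, there exists a smooth metric $g'$ such that
\begin{itemize}
\item[(i)] $g'$ is $\varepsilon$-close to $g$ in $C^1$ and has the same $1$-jet as $g$ along $\Gamma$;
\item[(ii)] $\kappa-\varepsilon<K_{g'}<1+\varepsilon$;
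\item[(iii)] $\Gamma$ is strictly stable in $(M,g')$.
\end{itemize}
\end{theorem}

We endow $\CP^N$ with the Fubini--Study metric for which $1/4\le K\le1$. Let $v_0,\dots,v_N$ be the standard basis of $\C^{N+1}$, and fix an integer $m\ge3$. We define $\Gamma_{N,m}$ to be the graph with vertices $p_i:=[v_i]$ and edges
\[
\gamma_{ij\omega}(t):=\Big[\cos\frac t2\,v_i+\omega\sin\frac t2\,v_j\Big],\qquad t\in[0,\pi],\quad i<j,\quad\omega^m=1.
\]
These are unit speed geodesics which meet only at the vertices. In each coordinate line through $p_i$, the $m$ edges leave $p_i$ at equal angles. Hence $\Gamma_{N,m}$ is a geodesic net. We will prove the following in Section \ref{Sec:estimate}.

\begin{theorem}\label{Thm:eigen}
For any $N\ge2$ and $m\ge3$, we have $\lambda(\Gamma_{N,m})\ge\delta_N$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
Choose $\kappa$ with $\delta<\kappa<\delta_N$. Since $\delta_N<1/4$, the Fubini--Study metric satisfies $\kappa\le K\le1$. By Theorem \ref{Thm:eigen} we have $\kappa<\lambda(\Gamma_{N,m})$. We apply Theorem \ref{Thm:deform} with $\varepsilon$ so small that $(\kappa-\varepsilon)/(1+\varepsilon)>\delta$.

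For $m=4$, the edges with parameters $\omega$ and $-\omega$ form a closed geodesic, so the net is a union of closed geodesics. For $m=3$, no two edges leave a vertex in opposite directions, so the net contains no closed geodesic.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:threshold}]
For $\delta<1/4$, we use Theorem \ref{Thm:main} with $N$ large. For $\delta\ge1/4$, Berger's rigidity theorem states that a closed simply connected manifold with $1/4\le K\le1$ is either homeomorphic to a sphere or isometric to a symmetric space of rank one (\cite{Berger}; see also \cite[Chapter 6]{CE}). In the second case there is no stable net by Proposition \ref{Prop:cross}.
\end{proof}

\section{Deformation of the metric along a net}\label{Sec:deform}

Along each edge we move the whole curvature tensor linearly towards that of constant curvature $\kappa$. This respects the curvature bounds, because they define a convex set of curvature tensors.

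\begin{proof}[Proof of Theorem \ref{Thm:deform}]
We may assume that $\varepsilon<1$ and, after subdividing, that every edge is an embedded arc. We first fix a number $s>0$, smaller than a third of the length of each edge. It will be specified at the end of the proof in terms of $\Gamma$ and $\kappa$ only.

Let $\gamma:[0,\ell]\to M$ be an edge, and let $(t,y)\in\R\times\R^{n-1}$ be Fermi coordinates along $\gamma$. For small $\rho>0$, the tubes $\{s/2\le t\le\ell-s/2,\ |y|\le\rho\}$ of the various edges are embedded and pairwise disjoint, and each meets $\Gamma$ only in its axis. Let $g_\kappa$ be the metric of constant curvature $\kappa$ written in Fermi coordinates along a geodesic, regarded as a metric on the tube. Both $g$ and $g_\kappa$ have the Euclidean $1$-jet on the axis. Thus $h:=g_\kappa-g$ satisfies
\begin{equation}\label{Eq:h}
|h|\le C|y|^2,\qquad|\partial h|\le C|y|,\qquad|\partial^2h|\le C,
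\end{equation}
with $C$ independent of $\rho$.

Take a smooth function $\chi(t)$ with values in $[0,1]$, equal to $1$ on $[s,\ell-s]$ and supported in $(s/2,\ell-s/2)$. For any $\eta\in(0,1)$, there exists a smooth function $\tau(y)$ with values in $[0,1]$, equal to $1$ near $0$ and supported in $\{|y|<\rho\}$, such that
\begin{equation}\label{Eq:tau}
|y|\,|\partial\tau|+|y|^2|\partial^2\tau|\le\eta.
\end{equation}
Indeed, fix a smooth function $\vartheta$ with values in $[0,1]$ which is $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$, and let $\tau(y):=\vartheta(A^{-1}\log(\rho/|y|))$ for a large $A$. We define
\[
g':=g+\chi\tau h=(1-\chi\tau)g+\chi\tau g_\kappa
\]
in each tube, and $g':=g$ elsewhere. This is a smooth metric. By \eqref{Eq:h} and \eqref{Eq:tau},
\[
|g'-g|+|\partial(g'-g)|=O(\rho),\qquad\partial^2g'=(1-\chi\tau)\partial^2g+\chi\tau\,\partial^2g_\kappa+O(\eta+\rho),
\]
where the implied constants depend on $s$ but not on $\eta$ or $\rho$. In particular, (i) holds for small $\rho$.

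In the tube, the $1$-jets of $g$, $g_\kappa$ and $g'$ are within $O(\rho)$ of the Euclidean one, and their second derivatives are bounded. The sectional curvature of a plane $\Pi$ is a smooth function of $\Pi$ and the $2$-jet. When the $1$-jet is Euclidean, it is linear in the second derivatives. Therefore
\[
K_{g'}(\Pi)=(1-\chi\tau)K_g(\Pi)+\chi\tau\kappa+O(\eta+\rho),
\]
and (ii) holds for small $\eta$ and $\rho$.

Let us show (iii). Let $X$ be a field along $\Gamma$, and put $Y:=X^\perp$. On each edge we have $R_{g'}(X,T,T,X)=\kappa|Y|^2$ for $t\in[s,\ell-s]$, and $R_{g'}(X,T,T,X)\le2|Y|^2$ on the two remaining intervals. There is a constant $C_\Gamma$, depending only on the edge lengths, such that on each edge
\[
\sup|Y|^2\le C_\Gamma\int_0^\ell\big(|Y|^2+|\nabla_TY|^2\big)\,dt.
\]
Summing over the edges and writing $\lambda=\lambda(\Gamma)$, we obtain in the metric $g'$
\[
Q_\Gamma(X)\ge\Big(1-\frac\kappa\lambda-4sC_\Gamma\Big(1+\frac1\lambda\Big)\Big)\int_\Gamma|\nabla_TY|^2\,dt.
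\]
Since $\kappa<\lambda$, we can choose $s$ so that the coefficient is positive. The integral is at least $\lambda\int_\Gamma|Y|^2\,dt$, which proves (iii).
\end{proof}

\section{Estimate of the first eigenvalue}\label{Sec:estimate}

We first reduce the estimate to the values of the field at the vertices.

\begin{lemma}\label{Lem:edge}
Let $0<\mu<1$. Any continuous, piecewise smooth map $Y:[0,\pi]\to\R^d$ satisfies
\begin{multline*}
\int_0^\pi\big(|Y'|^2-\mu^2|Y|^2\big)\,dt\\
\ge\frac{\mu}{\sin\mu\pi}\Big\{\cos\mu\pi\,\big(|Y(0)|^2+|Y(\pi)|^2\big)-2\la Y(0),Y(\pi)\ra\Big\}.
\end{multline*}
\end{lemma}

\begin{proof}
The map $Y_0(t):=\big(\sin\mu(\pi-t)\,Y(0)+\sin\mu t\,Y(\pi)\big)/\sin\mu\pi$ solves $Y_0''+\mu^2Y_0=0$ and gives equality. The difference $Y-Y_0$ vanishes at both ends, so it is orthogonal to $Y_0$ for the quadratic form on the left. Its own contribution is nonnegative by Wirtinger's inequality.
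\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:eigen}]
The Hopf map from the sphere of radius $2$ in $\C^{N+1}$ to $\CP^N$ is a Riemannian submersion. Let $X$ be a field along $\Gamma_{N,m}$. We write the horizontal lift of $X(p_i)$ at the point $2v_i$ as $\sum_{l\ne i}z_{il}v_l$, and we set
\[
Z:=\sum_i|X(p_i)|^2=\sum_i\sum_{l\ne i}|z_{il}|^2.
\]

The edge $\gamma_{ij\omega}$ has the horizontal lift $c(t)=2\cos(t/2)v_i+2\omega\sin(t/2)v_j$. Along $c$, the constant vectors in the complex span of $\{v_l:l\ne i,j\}$ are horizontal. The field $\sqrt{-1}\,c'$ is horizontal too, and its derivative is vertical. Hence all these fields project to parallel fields, and they identify the normal bundle of the edge with $\C^{N-1}\times\R$.

We have $c'(0)=\omega v_j$, $c'(\pi)=-v_i$ and $c(\pi)=2\omega v_j$. The lift of $X(p_j)$ at $c(\pi)$ is $\omega\sum_lz_{jl}v_l$. So in this parallel frame the field $Y=X^\perp$ has the boundary values
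\[
Y(0)=\big((z_{il})_{l\ne i,j},\ \im(\bar\omega z_{ij})\big),\qquad
Y(\pi)=\big((\omega z_{jl})_{l\ne i,j},\ -\im(\omega z_{ji})\big).
\]

Since $m\ge3$, we have $\sum_\omega\omega=\sum_\omega\omega^2=0$. In particular, $\sum_\omega(\im(\omega z))^2=m|z|^2/2$ for any $z\in\C$. Summing over all edges gives
\begin{equation}\label{Eq:diag}
\sum\big(|Y(0)|^2+|Y(\pi)|^2\big)=m\sum_i\sum_{j\ne i}\Big(|X(p_i)|^2-\frac12|z_{ij}|^2\Big)=m\Big(N-\frac12\Big)Z.
\end{equation}
In the sum of the products $\la Y(0),Y(\pi)\ra$, the $\C^{N-1}$-components cancel because $\sum_\omega\omega=0$. Applying $2ab\le a^2+b^2$ to the last component, we obtain
\begin{equation}\label{Eq:offdiag}
2\sum\la Y(0),Y(\pi)\ra\le\frac m2\sum_{i<j}\big(|z_{ij}|^2+|z_{ji}|^2\big)=\frac m2Z.
\end{equation}
Now let $\mu:=\sqrt{\delta_N}$, so that $\cos\mu\pi=1/(2N-1)$. Lemma \ref{Lem:edge}, \eqref{Eq:diag} and \eqref{Eq:offdiag} yield
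\[
\int_{\Gamma_{N,m}}\big(|\nabla_TX^\perp|^2-\delta_N|X^\perp|^2\big)\,dt\ge\frac{\mu mZ}{\sin\mu\pi}\Big\{\Big(N-\frac12\Big)\cos\mu\pi-\frac12\Big\}=0,
\]
as required.
\end{proof}

\section{Instability under pinching of the curvature operator}\label{Sec:operator}

Following Lawson and Simons, we sum the second variation over $n+1$ vector fields. The fields come from the connection on $TM\oplus\R$ introduced by Ruh \cite{Ruh}, which Okayasu applied to stability problems \cite{Okayasu}. We do not construct a global frame of this bundle. We use a radial frame on one ball and multiply it by the cosine of the distance, which is the test function in the eigenvalue comparison of Cheng, Li and Yau \cite{CLY}. The main point is that the derivative of the frame is controlled by the defect in the Hessian comparison theorem (Lemma \ref{Lem:key}).

\subsection{The radial frame}

We rescale the metric so that
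\begin{equation}\label{Eq:scale}
1+\eta\le\Rc\le L\le4\qquad\text{with }\eta>0.
\end{equation}
In case (i) of Theorem \ref{Thm:operator}, we take $L=4$, and $\eta$ exists by compactness. In case (ii), we fix $L\in(1/\delta,4)$ and take $\eta=L\delta-1$, so that $L$ and $\eta$ depend only on $\delta$.

The sectional curvature obeys the same bounds. Klingenberg's estimate states that a closed simply connected manifold with $L/4<K\le L$ has injectivity radius at least $\pi/\sqrt L$ (\cite{Klingenberg}; see \cite{CG}). Fix a point $p\in M$, let $r$ be the distance from $p$, and let $B:=\{r<\pi/2\}$. Then $u:=\cos r$ is smooth and positive on $B$. We define
\[
S:=\Hess u+u\,g.
\]

Let $E:=TM\oplus\R\nu$, where $\nu$ is a unit section orthogonal to $TM$. We define a metric connection on $E$ by
\[
D_v(Z+f\nu):=\nabla_vZ+fv+\big(vf-\la v,Z\ra\big)\nu.
\]
Its curvature annihilates $\nu$, and on $TM$ it is given by
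\[
R^D(v,w)Z=R(v,w)Z-\la w,Z\ra v+\la v,Z\ra w.
\]
We use the Hilbert--Schmidt norm for endomorphisms of $E$. Since $\Wc:=\Rc-1$ satisfies $0\le\Wc\le L-1$, we have
\begin{equation}\label{Eq:HS}
|R^D(v,w)|^2=2|\Wc(v\wedge w)|^2\le2(L-1)\la\Wc(v\wedge w),v\wedge w\ra.
\end{equation}

Let $\sigma_0,\dots,\sigma_n$ be an orthonormal frame of $E$ over $B$ which is $D$-parallel along the geodesics issuing from $p$. We define skew-symmetric endomorphisms $\Omega(v)$ of $E$ by $D_v\sigma_a=\Omega(v)\sigma_a$.

\begin{lemma}\label{Lem:key}
For any tangent vector $v$ at a point of $B$, we have
\begin{equation}\label{Eq:key}
u\,|\Omega(v)|^2\le6\,S(v,v).
\end{equation}
In particular $S\ge0$. If $L<4$, then $|\Omega(v)|\le C_0|v|$ for a constant $C_0$ depending only on $L$.
\end{lemma}

\begin{proof}
By continuity, we may work at a point other than $p$. Both $\Omega$ and $S$ vanish on $\nabla r$, so we may assume that $v\perp\nabla r$. Then
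\[
S(v,v)=b\sin r,\qquad\text{where}\quad b:=\cot r\,|v|^2-\Hess r(v,v).
\]
Let $\gamma:[0,r]\to M$ be the radial geodesic, and let $Y$ be the Jacobi field with $Y(0)=0$ and $Y(r)=v$. The Jacobi equation reads $Y''+Y=-WY$, where $W:=R(\cdot,\gamma')\gamma'-1$ acts on $\gamma'^\perp$ and satisfies $0\le W\le L-1$. We set
\[
A:=\int_0^r\la WY,Y\ra\,dt=\int_0^r\la\Wc(\gamma'\wedge Y),\gamma'\wedge Y\ra\,dt.
\]
The field $D_Y\sigma_a$ vanishes at $t=0$, and $D_{\gamma'}D_Y\sigma_a=R^D(\gamma',Y)\sigma_a$. Hence \eqref{Eq:HS} and the Cauchy--Schwarz inequality give
\begin{equation}\label{Eq:OmegaA}
|\Omega(v)|^2\le\Big(\int_0^r|R^D(\gamma',Y)|\,dt\Big)^2\le2(L-1)\,rA.
\end{equation}

Next we compare $A$ with $b$. Let $I(Y):=\int_0^r(|Y'|^2-|Y|^2)\,dt$. We extend $v$ to a parallel field and write $Y=(\sin t/\sin r)\,v+Z$, so that $Z(0)=Z(r)=0$. Then
\[
\Hess r(v,v)=I(Y)-A\quad\text{and}\quad I(Y)=\cot r\,|v|^2+I(Z),
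\]
and thus $b=A-I(Z)$. Since $Z''+Z=-WY$, integration by parts gives
\[
I(Z)=\int_0^r\la WY,Z\ra\,dt\le\Big((L-1)A\int_0^r|Z|^2\,dt\Big)^{1/2}.
\]
By Wirtinger's inequality, $\int_0^r|Z|^2\,dt\le r^2I(Z)/(\pi^2-r^2)$. It follows that $I(Z)\le(L-1)r^2A/(\pi^2-r^2)$, and so
\[
b\ge\frac{\pi^2-Lr^2}{\pi^2-r^2}\,A\ge0.
\]
Combining this with \eqref{Eq:OmegaA}, we obtain
\begin{equation}\label{Eq:Omegab}
|\Omega(v)|^2\le2(L-1)\,r\,\frac{\pi^2-r^2}{\pi^2-Lr^2}\,b.
\end{equation}

For $0<r<\pi/2$, the product expansions of sine and cosine give
\[
\tan r=r\prod_{j\ge1}\frac{1-r^2/(j\pi)^2}{1-r^2/((j-\frac12)\pi)^2}\ge r\,\frac{\pi^2-r^2}{\pi^2-4r^2},
\]
since every factor is at least $1$. As $L\le4$, the inequality \eqref{Eq:Omegab} implies $|\Omega(v)|^2\le6b\tan r$, which is \eqref{Eq:key}.

Finally, the Hessian comparison theorem gives $b\le(\cot r-\sqrt L\cot(\sqrt L\,r))|v|^2$. If $L<4$, then this coefficient and the coefficient in \eqref{Eq:Omegab} are both bounded on $(0,\pi/2)$. This proves the last claim.
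\end{proof}

\subsection{The trace of the second variation}

Let $Z_a$ be the $TM$-component of $\sigma_a$. For a smooth function $\varphi$ with compact support in $B$, we set $X_a:=\varphi Z_a$. Given a $k$-plane $P$ over a point of $B$, we write $\Omega_i:=\Omega(e_i)$ and $\zeta:=\sum_i\Omega_ie_i$, and we denote by $\nabla^P\varphi$ the projection of $\nabla\varphi$ to $P$.

\begin{lemma}\label{Lem:trace}
We have
\begin{equation}\label{Eq:trace}
\sum_{a=0}^nq_P(X_a)\le(n-k)\big(|\nabla^P\varphi|^2-k\varphi^2\big)-k(n-1)\eta\varphi^2+\Ec,
\end{equation}
where
\begin{align*}
\Ec:={}&-4\varphi\la\nabla^P\varphi,\zeta\ra+2(k-1)\varphi^2\la\nu,\zeta\ra\\
&+\varphi^2\Big(|\zeta|^2+\sum_{i,\alpha}|\Omega_ie_\alpha|^2-\sum_{i,j}\la\Omega_ie_j,\Omega_je_i\ra\Big).
\end{align*}
If $k=1$, then $\Ec\le\varphi^2|\Omega_1|^2$.
\end{lemma}

\begin{proof}
Taking the $TM$-component of $D_{e_i}\sigma_a=\Omega_i\sigma_a$, we find for $1\le i\le k$ and $1\le l\le n$ that
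\[
\la\nabla_{e_i}X_a,e_l\ra=\la\sigma_a,U_{il}\ra,\qquad U_{il}:=(e_i\varphi)\,e_l-\varphi\,\delta_{il}\,\nu-\varphi\,\Omega_ie_l.
\]
Since the $\sigma_a$ are orthonormal, \eqref{Eq:q} gives
\[
\sum_aq_P(X_a)=\Big|\sum_iU_{ii}\Big|^2+\sum_{i,\alpha}|U_{i\alpha}|^2-\sum_{i,j}\la U_{ij},U_{ji}\ra-\varphi^2\sum_i\Ric(e_i,e_i).
\]
Using the skew-symmetry of the $\Omega_i$, we compute
\begin{align*}
\Big|\sum_iU_{ii}\Big|^2&=|\nabla^P\varphi|^2+k^2\varphi^2-2\varphi\la\nabla^P\varphi,\zeta\ra+2k\varphi^2\la\nu,\zeta\ra+\varphi^2|\zeta|^2,\\
\sum_{i,\alpha}|U_{i\alpha}|^2&=(n-k)|\nabla^P\varphi|^2+\varphi^2\sum_{i,\alpha}|\Omega_ie_\alpha|^2,\\
\sum_{i,j}\la U_{ij},U_{ji}\ra&=|\nabla^P\varphi|^2+k\varphi^2+2\varphi\la\nabla^P\varphi,\zeta\ra+2\varphi^2\la\nu,\zeta\ra+\varphi^2\sum_{i,j}\la\Omega_ie_j,\Omega_je_i\ra.
\end{align*}
Together with $\Ric\ge(n-1)(1+\eta)$, this proves \eqref{Eq:trace}. If $k=1$, then $\zeta=\Omega_1e_1$ is orthogonal to $e_1$, and $\Ec$ reduces to $\varphi^2\sum_\alpha|\Omega_1e_\alpha|^2$.
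\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:operator}]
Let $V$ be a stationary $k$-varifold, and choose $p$ in the support of its mass measure. All integrals below are taken over the planes based in $B$. In particular, $\int u^2\,dV>0$.

Let $F:[0,1]\to[0,1]$ be a smooth function which vanishes near $0$ and satisfies $0\le F'\le1$. Let $G(t):=\int_0^tF'(s)^2\,ds$. Then
\begin{equation}\label{Eq:FG}
0\le G(t)\le t\quad\text{and}\quad F(t)^2\le t\,G(t).
\end{equation}
We take $\varphi:=F(u)$. The field $G(u)\nabla u$ is smooth with compact support in $B$, so stationarity gives
\begin{equation}\label{Eq:stationary}
\int|\nabla^P\varphi|^2\,dV=\int G(u)\big(ku-\tr_PS\big)\,dV.
\end{equation}

Let us show (i). For $k=1$, Lemmas \ref{Lem:key} and \ref{Lem:trace} and \eqref{Eq:FG} give
\[
\Ec\le G(u)\,u\,|\Omega_1|^2\le6\,G(u)\tr_PS.
\]
Integrating \eqref{Eq:trace} and using \eqref{Eq:stationary}, we obtain
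\[
\sum_aQ_V(X_a)\le(n-1)\int\big(u^2-(1+\eta)F(u)^2\big)\,dV-(n-7)\int G(u)\tr_PS\,dV.
\]
The last term is nonpositive for $n\ge7$. We can let $F(t)$ tend to $t$ uniformly, and then the first term tends to $-(n-1)\eta\int u^2\,dV<0$. Hence $Q_V(X_a)<0$ for some $F$ and some $a$.

Let us show (ii). Now $L<4$, so that $|\Omega_i|\le C_0$ and $|\zeta|\le kC_0$. Therefore
\[
\Ec\le|\nabla^P\varphi|^2+C_1k^2\varphi^2,\qquad C_1:=6C_0^2+2C_0.
\]
By \eqref{Eq:FG}, \eqref{Eq:stationary} and $S\ge0$, we have $\int|\nabla^P\varphi|^2\,dV\le k\int u^2\,dV$. As $F(t)$ tends to $t$, \eqref{Eq:trace} gives
\[
\limsup\sum_aQ_V(X_a)\le k\big(1+C_1k-(n-1)\eta\big)\int u^2\,dV.
\]
This is negative for $1\le k\le c(\delta)n$, where $c(\delta):=\eta/(4+4C_1)$. The proof is complete.
\end{proof}

\begin{remark}\label{Rem:sectional}
The hypothesis on the curvature operator, as opposed to the sectional curvature, enters only in \eqref{Eq:HS}. Under sectional curvature bounds alone, $R^D(v,w)$ need not be small when the curvature of the plane $v\wedge w$ is close to $1$. For example, for the Fubini--Study metric with $1\le K\le4$, a totally real plane has curvature $1$, while $R^D(v,w)\ne0$ on it. For this reason our argument does not give the conjecture in its original form.
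\end{remark}

\section{An example on the three-sphere}\label{Sec:example}

We prove Theorem \ref{Thm:S3} by an explicit perturbation of the $1/5$-pinched Berger sphere. The perturbation improves the pinching, and at the same time it makes one Hopf fibre strictly stable.

\subsection{Stability of a fibre}

Let $S^3\to S^2$ be the Hopf bundle, with structure group $\R/2\pi\Z$. Let $h$ be a metric on $S^2$, and let $U$ and $b$ be positive functions on $S^2$ such that
\begin{equation}\label{Eq:flux}
\int_{S^2}\frac{2b}{U}\,dA_h=2\pi.
\end{equation}
With a suitable orientation of $S^2$, there exists a connection form $\theta$ with $d\theta=(2b/U)\,dA_h$. We consider the metric $g:=h+U^2\theta^2$ on $S^3$. Let $\xi$ be the unit vertical field, and let $e_1,e_2$ be the horizontal lift of an oriented orthonormal frame. By Appendix \ref{App:bundle},
\begin{equation}\label{Eq:KK}
\begin{gathered}
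R(e_1,e_2,e_2,e_1)=K_h-3b^2,\qquad R(e_i,\xi,\xi,e_j)=b^2\delta_{ij}-\frac{\Hess U(e_i,e_j)}{U},\\
R(e_1,e_2)\xi=-\nabla b-\frac{2b}{U}\nabla U.
\end{gathered}
\end{equation}

\begin{lemma}\label{Lem:fibre}
Let $x$ be a critical point of $U$ at which $1/U\ge2b$. Then the fibre over $x$ is a simple closed geodesic. It is stable if $\Hess U\ge0$ at $x$, and strictly stable if $\Hess U>0$ at $x$.
\end{lemma}

\begin{proof}
Along this fibre, $\nabla_\xi\xi=0$, $\nabla_\xi e_1=be_2$ and $\nabla_\xi e_2=-be_1$ (Appendix \ref{App:bundle}). A normal field $X=f_1e_1+f_2e_2$ corresponds to a function $f=f_1+\sqrt{-1}f_2$ of period $2\pi U$, and $|\nabla_\xi X|=|f'+\sqrt{-1}\,bf|$. Expanding $f$ in a Fourier series, we see that the first eigenvalue of the fibre is
\[
\min_{j\in\Z}\Big(\frac jU+b\Big)^2=b^2,
\]
because $1/U\ge2b$. By \eqref{Eq:KK}, the second variation is therefore at least $\int U^{-1}\Hess U(X,X)\,dt$.
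\end{proof}

If $h$ has constant curvature $4$ and $U=b=\tau$ is constant, then $g$ is a Berger metric. Its curvature operator has the eigenvalues $4-3\tau^2$, $\tau^2$, $\tau^2$, and the condition $1/U\ge2b$ means $\tau^2\le1/2$. At $\tau^2=1/2$ the eigenvalues are $5/2$, $1/2$, $1/2$, so the metric is $1/5$-pinched.

\subsection{The perturbation}

Let $z\in[-1,1]$ be the height function and $\phi$ the longitude on $S^2$. We denote by $\bar f$ the mean of a function $f$ over $[-1,1]$. Define
\begin{align*}
\alpha(z)&:=\frac{z^3}{3}-\frac{301}{300}\,z+\frac{13}{20},\\
\beta(z)&:=(1-z^2)(4z^2+8z+1)+12\Big(\frac{1-z}2\Big)^8+\frac1{60}.
\end{align*}
The first two summands of $\beta$ have means $6/5$ and $4/3$. After multiplication by $z$, they have means $16/15$ and $-16/15$. Thus
\begin{equation}\label{Eq:values}
\bar\alpha=\frac{13}{20},\qquad\bar\beta=\frac{51}{20},\qquad\overline{z\beta}=0,\qquad\alpha(1)=-\frac1{50},\qquad\beta(1)=\frac1{60}.
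\end{equation}
Let $w$ be the polynomial determined by
\[
w''=-\tfrac32(\beta-\bar\beta),\qquad w(-1)=w'(-1)=0.
\]
Since $\beta-\bar\beta$ is orthogonal to $1$ and to $z$, we also have $w(1)=w'(1)=0$. Hence $w$ is divisible by $(1-z^2)^2$.

For small $s\ge0$, we set
\[
U:=\frac{1+s\alpha}{\sqrt2},\qquad b:=\frac{1+s\beta}{\sqrt2},\qquad H:=1-z^2+sw,\qquad h:=a\Big(\frac{dz^2}{H}+H\,d\phi^2\Big).
\]
Here the constant $a$ is defined by
\begin{equation}\label{Eq:a}
\frac1a:=\int_{-1}^1\frac{2b}{U}\,dz=4+4s(\bar\beta-\bar\alpha)+O(s^2).
\end{equation}
The area element of $h$ is $a\,dz\,d\phi$, so \eqref{Eq:flux} holds. With $H_0:=1-z^2$, the difference between $h/a$ and the unit round metric is
\[
\frac{sw}{H_0^2}\Big((H_0\,d\phi)^2-\frac{H_0}{H}\,dz^2\Big),
\]
which is smooth on $S^2$. We thus obtain smooth metrics $g_s$ on $S^3$, and $g_0$ is the Berger metric with $\tau^2=1/2$.

\begin{proof}[Proof of Theorem \ref{Thm:S3}]
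We first estimate the curvature. By continuity it suffices to work away from the poles, where we take $e_1$ along $\partial_z$ and $e_2$ along $\partial_\phi$. For a function $f(z)$, we have $\Hess f(e_1,e_2)=0$ and
\begin{equation}\label{Eq:base}
K_h=-\frac{H''}{2a},\qquad\Hess f(e_1,e_1)=\frac{2Hf''+H'f'}{2a},\qquad\Hess f(e_2,e_2)=\frac{H'f'}{2a}.
\end{equation}
All error terms below are uniform in $z$. By \eqref{Eq:KK}, \eqref{Eq:values} and \eqref{Eq:a},
\begin{align*}
K(e_1,e_2)&=\frac52+s\big\{3(\beta-\bar\beta)+4(\bar\beta-\bar\alpha)-3\beta\big\}+O(s^2)\\
&=\frac52+s(\bar\beta-4\bar\alpha)+O(s^2)=\frac52-\frac{s}{20}+O(s^2).
\end{align*}
Similarly, $K(e_i,\xi)=1/2+sk_i+O(s^2)$, where
\begin{align*}
k_1&=\beta-4(1-z^2)\alpha''+4z\alpha'=(1-z^2)(2z-1)^2+12\Big(\frac{1-z}2\Big)^8+\frac1{60}-\frac z{75},\\
k_2&=\beta+4z\alpha'=(1-z^2)(2z+1)^2+12\Big(\frac{1-z}2\Big)^8+\frac1{60}-\frac z{75}.
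\end{align*}
Both $k_1$ and $k_2$ are at least $1/300$ on $[-1,1]$.

These three sectional curvatures are the diagonal entries of $\Rc$ in the basis $e_1\wedge e_2$, $e_1\wedge\xi$, $e_2\wedge\xi$. The entry between $e_1\wedge\xi$ and $e_2\wedge\xi$ vanishes. The other off-diagonal entries are $O(s)$ by \eqref{Eq:KK}. They couple eigenspaces with distinct unperturbed eigenvalues $5/2$ and $1/2$, so they change the eigenvalues only by $O(s^2)$. Therefore
\[
\frac12+\frac{s}{300}-O(s^2)\le K_{g_s}\le\frac52-\frac s{20}+O(s^2),
\]
and $g_s$ is more than $1/5$-pinched for all small $s>0$.

Next we consider the pole $z=1$, which is a critical point of $U$. There we have $H=0$, $H'=-2$ and $\alpha'=-1/300$. By \eqref{Eq:base} and \eqref{Eq:values},
\[
\Hess U=\frac{s}{300\sqrt2\,a}\,h,\qquad
\frac1U-2b=-\sqrt2\,s\big(\alpha(1)+\beta(1)\big)+O(s^2)=\frac{\sqrt2\,s}{300}+O(s^2).
\]
Both are positive for small $s>0$. By Lemma \ref{Lem:fibre}, the fibre over this pole is strictly stable.
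\end{proof}

\appendix

\section{The variation formulas for varifolds}\label{App:variation}

The formulas are standard \cite{LS}, and we recall the computation to fix the signs. Let $\psi_t$ be the flow of $X$. The mass of $(\psi_t)_\#V$ is $\int J_t\,dV$, where $J_t:=\sqrt{\det G(t)}$ and $G(t)$ is the Gram matrix of the vectors $E_i(t):=d\psi_t(e_i)$. At $t=0$,
\[
\nabla_tE_i=\nabla_{e_i}X,\qquad\nabla_t^2E_i=\nabla_{e_i}\nabla_XX+R(X,e_i)X.
\]
Hence $G_{ij}'=\la\nabla_{e_i}X,e_j\ra+\la\nabla_{e_j}X,e_i\ra$ and
\[
\tfrac12\tr G''=\dv_P(\nabla_XX)+\sum_i|\nabla_{e_i}X|^2-\sum_iR(X,e_i,e_i,X).
\]
We have $J'=\frac12\tr G'$ and $J''=\frac12\tr G''+\frac14(\tr G')^2-\frac12\tr(G'^2)$ at $t=0$. It follows that
\[
J'=\dv_PX,\qquad J''=\dv_P(\nabla_XX)+q_P(X).
\]
For a stationary varifold, the first term of $J''$ integrates to zero.

\section{The curvature of a circle bundle}\label{App:bundle}

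We use the notation of Section \ref{Sec:example}; see \cite[Chapter 9]{Besse} for general Riemannian submersions. The vertical part of $[e_1,e_2]$ is $-2b\,\xi$, and $[\xi,e_i]=(e_iU/U)\,\xi$. The Koszul formula gives
\begin{gather*}
\nabla_{e_1}\xi=be_2,\qquad\nabla_{e_2}\xi=-be_1,\qquad\nabla_\xi\xi=-\frac{\nabla U}U,\\
\nabla_\xi e_1=be_2+\frac{e_1U}U\,\xi,\qquad\nabla_\xi e_2=-be_1+\frac{e_2U}U\,\xi.
\end{gather*}
The first identity in \eqref{Eq:KK} is O'Neill's formula. For the other two, choose the frame on $S^2$ to have vanishing covariant derivative at the point considered. Then
\[
R(e_1,e_2)\xi=-\nabla_{e_1}(be_1)-\nabla_{e_2}(be_2)+2b\nabla_\xi\xi=-\nabla b-\frac{2b}U\nabla U.
\]
Similarly,
\[
R(e_1,\xi)\xi=-\nabla_{e_1}\frac{\nabla U}U-b\nabla_\xi e_2-\frac{e_1U}{U^2}\nabla U,
\]
whose $e_j$-component is $b^2\delta_{1j}-\Hess U(e_1,e_j)/U$. The case of $e_2$ is the same.

\end{document}
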